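\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\var}{\mathrm{Var}}
\newcommand{\DSC}{\mathrm{DSC}}
\newcommand{\one}{\mathbf 1}

\title{Universal mean-level computation via stochastic reaction networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A stochastic reaction network can store a real number as the stationary mean of a species. Modules of this kind are known for identification, addition, and multiplication. In this paper, we determine exactly which functions can be computed in this way when the inputs are generated by birth--death systems and act only as catalysts. A positive function is the stationary mean of a finite mass-action network if and only if it is a difference of two lower semicontinuous functions. With rational rate constants, the same holds with lower semicomputable functions. For each number of inputs, one fixed bimolecular network computes every function in the class, without bias, by the choice of a single rate constant. For a continuous function, the output can be made exactly Poisson, or can be given a variance arbitrarily close to the smallest possible. These results follow from a characterization of stationary marginal distributions. In particular, a distribution $\rho$ with full support on the non-negative integers is the stationary marginal of an ergodic mass-action network if and only if $-\log\rho(k)=O(k\log k)$. Our networks make errors forever, but they calculate the stationary effect of their own errors and cancel it. Finally, we show that this generality has a cost in speed: uniform exponential convergence with bounded second moments forces the computed function to be analytic.
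\end{abstract}

\section{Introduction}
\label{sec:intro}

A reaction network becomes a model of computation once we agree on how it stores numbers, and the first question about any such convention is which functions it can compute. For several conventions the answer is known. Discrete networks that must stabilize to a correct molecular count compute exactly the semilinear functions~\cite{CDS}. Continuous networks that must be correct under all rate laws compute a class of piecewise linear functions~\cite{CDRS}. Deterministic mass-action systems can evaluate every computable real function~\cite{FLBP}, and can perform arithmetic at a speed that does not depend on the inputs~\cite{AJ}.

Anderson and Moon~\cite{AM} recently proposed a convention suited to low copy numbers. A species $X$ of a stochastic network represents the number $\E_\pi[X]$, where $\pi$ is the stationary distribution. An input $a>0$ can be supplied by the birth--death system
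\[
\emptyset\xrightleftharpoons[1]{a}A,
\]
and a computational module may use $A$ as a catalyst but may not change its count. They construct modules for identification, addition, and multiplication, and show that the noise in the output depends strongly on the architecture. For instance, their binary tree for a product of $n$ inputs has a variance-to-mean ratio that is exponential in $n$. They leave open the construction of further operations, the treatment of signed values, and the readout cost of mixed computations.

The difficulty in going further is exactness. The reactions $\emptyset\to X$ and $A+X\to A$ compute $1/a$ in the deterministic model. In the stochastic model they give $\E_\pi[AX]=1$, and the two factors are correlated. One could instead simulate a general-purpose computer, as in~\cite{SCWB}. However, a mass-action network cannot test with certainty whether a species is absent, so the simulation has a positive probability of error. In a stationary system these errors recur forever and bias the mean.

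The same obstacle appears for stationary distributions. Cardelli, Kwiatkowska, and Laurenti~\cite{CKL}, and Cappelletti, Ortiz-Mu\~noz, Anderson, and Winfree~\cite{COAW}, realize every finitely supported distribution exactly and every other distribution approximately. Brijder~\cite[Section~4.4]{Brijder} records as open the problem of characterizing the distributions that can be obtained exactly. For chains on the non-negative integers, with no hidden species, Xu, Hansen, and Wiuf~\cite{XHW} classify the possible tails, the lightest of which are of Conway--Maxwell--Poisson type.

In this paper, we characterize both the means and the distributions. For a positive function $f$ on any set of inputs, Theorem~\ref{thm:means} states that
\[
f\text{ is computed at the mean level}
\quad\Longleftrightarrow\quad
f=g-h\text{ with $g$ and $h$ lower semicontinuous.}
\]
The class contains every positive continuous function, and hence quotients, differences, roots, exponentials, logarithms, and their compositions wherever they are positive. It also contains discontinuous functions such as threshold tests. Signed values are represented by two output species (Corollary~\ref{cor:signed}). A single bimolecular network with one adjustable rate constant suffices for the whole class, and for a computable function no adjustment is needed: there is a network in which all rate constants equal one. Moreover, the complexity of $f$ need not be paid for in stationary noise. If $f$ is continuous, the output can be exactly Poisson, or can have variance at most $1/4+\varepsilon$, however large $f$ is (Theorem~\ref{thm:universal}). We derive these statements from Theorem~\ref{thm:laws}, which characterizes the stationary marginals of ergodic mass-action networks, with or without inputs. This answers the question in~\cite{Brijder} for networks started in a positive recurrent state.

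Our construction lets the output perform a fixed random walk and controls only the time between its steps. A simulated register machine observes the output and the inputs, and occasionally orders a long pause. We show that the total effect of all errors and overheads on the mean holding time is a computable function, with a bound that does not depend on the program. Kleene's recursion theorem then provides a program that subtracts this effect from its own target.

Several ingredients are classical. The simulation of a register machine by a leader molecule, with a slow clock for zero tests, comes from~\cite{AADFP,SCWB}. Gamarnik~\cite{Gamarnik} used counter machines to influence the return times of constrained random walks, a model in which exact zero tests are available. The expansion of a function as a series of finite-sample acceptance probabilities follows the Bernoulli factory of Keane and O'Brien~\cite{KO}, and the use of the recursion theorem to give a machine access to its own probabilities is familiar from algorithmic randomness~\cite{DH}. The new point is the exact cancellation of recurring errors in a stationary mass-action system.

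We do not obtain useful convergence times. Some such limitation is unavoidable, since Theorem~\ref{thm:speed} shows that uniform exponential convergence is possible only for analytic functions.

Section~\ref{sec:models} fixes the model and the function classes. Section~\ref{sec:modules} describes the building blocks and the architecture, and Section~\ref{sec:analysis} proves that the architecture can produce prescribed holding times exactly. Section~\ref{sec:laws} characterizes stationary distributions. Section~\ref{sec:means} treats stationary means, readout, and convergence, and Section~\ref{sec:discussion} lists the remaining questions. Four of the proofs appear in the appendices.

\section{Mathematical models}
\label{sec:models}

\subsection{Networks and modules}

A reaction network has finitely many species and finitely many reactions $\zeta\to\zeta'$, where $\zeta$ and $\zeta'$ are vectors of non-negative integers. Under stochastic mass-action kinetics, a reaction with rate constant $\alpha>0$ moves the state from $x$ to $x+\zeta'-\zeta$ with intensity
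\[
\alpha\prod_i x_i(x_i-1)\cdots(x_i-\zeta_i+1).
\]
We write $|x|$ for the $\ell^1$ norm. A network is \emph{bimolecular} if $|\zeta|\le2$ and $|\zeta'|\le2$ for every reaction.

Fix $d\ge0$. The \emph{inputs} are species $A_1,\dots,A_d$ with the reactions
\begin{equation}\label{eq:inputs}
\emptyset\xrightleftharpoons[1]{a_i}A_i,\qquad a=(a_1,\dots,a_d)\in\R_{>0}^d .
\end{equation}
A \emph{module} is a mass-action network whose rate constants do not depend on $a$ and whose reactions do not change the count of any $A_i$, together with an initial state $x_0$ and output species $X=(X_1,\dots,X_m)$. We always run it together with~\eqref{eq:inputs}. It is \emph{rational} if its rate constants are rational. When $d=0$, a module is just a network with an initial state and outputs.

The set $\Gamma$ of states reachable from $x_0$ does not depend on $a$. We call the module \emph{ergodic at $a$} if the chain on $\Gamma$ is non-explosive, irreducible, and positive recurrent. We then write $\pi_a$ for its stationary distribution. The probability of a state $x$ at time $t$ converges to $\pi_a(x)$ and is bounded by $\pi_a(x)/\pi_a(x_0)$. Hence the expectation of every $\pi_a$-integrable function converges to its stationary value.

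\begin{defn}
Let $D\subseteq\R_{>0}^d$ be a nonempty set, and consider a module that is ergodic at every $a\in D$. It \emph{realizes} the family $(\rho_a)_{a\in D}$ if $X$ has distribution $\rho_a$ under $\pi_a$. If $m=1$, it \emph{computes} $f:D\to[0,\infty)$ if $\E_{\pi_a}[X]=f(a)$ for every $a\in D$.
\end{defn}

\subsection{Semicontinuous and semicomputable functions}
\label{sec:functions}

We consider functions of $a\in\R_{>0}^d$ and of an optional discrete argument $z$ in a decidable set. A real function is \emph{computable} if an algorithm can evaluate it to any requested accuracy from $z$ and arbitrarily good rational approximations of $a$. Such a function is continuous. A function with values in $[0,\infty]$ is \emph{lower semicomputable} if it is the supremum of a computable sequence of computable functions. A real function that can be approximated effectively both from below and from above is computable. A function on $D$ has one of these properties if it is the restriction of a function that does. See~\cite{Weihrauch} for these notions.

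A \emph{tent} is a function $\one_{\{z=z_0\}}\min\{\alpha,\beta\operatorname{dist}_\infty(a,Q^c)\}$, where $\alpha,\beta>0$ are rational and $Q$ is an open rational box with compact closure in $\R_{>0}^d$. For $d=0$ it is $\alpha\one_{\{z=z_0\}}$. List the tents effectively as $t_1,t_2,\dots$. A non-negative function that is lower semicontinuous in $a\in D$ is the supremum, on its domain, of zero and the tents that lie below it there. In particular, it is the limit of an increasing sequence of functions that are continuous on all of $\R_{>0}^d$.

Let $I_e$ be the $e$th computably enumerable set of integers. The lower semicomputable functions are exactly the functions
\[
u_e:=\sup\bigl(\{0\}\cup\{t_j:j\in I_e\}\bigr),
\]
and an index $e$ can be computed from a program for an approximating sequence. Kleene's recursion theorem~\cite[Chapter~11]{Rogers} states that for every total computable map $\Psi$ on indices there is an $e$ with $I_e=I_{\Psi(e)}$. Thus
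\begin{equation}\label{eq:kleene}
u_e=u_{\Psi(e)}\quad\text{for some }e.
\end{equation}

We write $\DSC(D)$ for the class of functions $g-h$ with $g,h:D\to[0,\infty)$ lower semicontinuous; see~\cite{CR}. If $g$ and $h$ can be taken lower semicomputable, we say that $g-h$ is \emph{effectively} in $\DSC(D)$. A function $f$ belongs to $\DSC(D)$ if and only if there are continuous functions $f_i$ on $\R_{>0}^d$ with
\begin{equation}\label{eq:variation}
f_i(a)\to f(a)\quad\text{and}\quad\sum_i|f_{i+1}(a)-f_i(a)|<\infty\qquad\text{for all }a\in D.
\end{equation}
Indeed, given $g$ and $h$, subtract increasing approximations. Conversely, sum the positive and negative parts of $f_0$ and of the increments separately. The same argument shows that $f$ is effectively in $\DSC(D)$ if and only if the sequence $(f_i)$ can be taken computable.

\section{Basic modules and architecture}
\label{sec:modules}

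In this section, we build a module $\mathcal N_e$ from an index $e$. Every reaction has rate constant one, consumes one molecule of a \emph{leader} species, and produces one. Exactly one leader molecule is present, so its type acts as the control state of a program. Each occurrence of a block below has its own leader species, written generically as $L,L',L''$. Blocks are joined by reactions $L\to L'$ where this is needed to keep reactions distinct.

There are two species $N$ and $N'$ whose total count $n$ is called the \emph{level}, and we always write
\[
r:=n+1.
\]
There are also finitely many \emph{work registers} $R_1,R_2,\dots$. We let $H$ be the total count of $N'$, the work registers, and the inputs.

\subsection{Races, delays, washes, and samples}

A \emph{pause} is a reaction $L\to L'$. A uniform random choice is made by several competing pauses. A \emph{race} on a species $Y$ is the pair of reactions
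\[
L+Y\to L'+Y\quad(\text{hit}),\qquad L\to L''\quad(\text{miss}).
\]
If the count $y$ of $Y$ is constant, the race has mean duration $1/(y+1)$ and misses with probability $1/(y+1)$. A race on the level has a hit reaction for each of $N$ and $N'$, so it misses with probability $1/r$.

A \emph{delay of order $c$} is a pause followed by up to $c$ races on the level. The first hit returns the leader to the pause, and $c$ consecutive misses end the delay. A \emph{wash} is a delay of order four in which every leader species $L$ has the additional reactions
\[
L+R_i\to L,\qquad L+N'\to L+N.
\]
A \emph{sample} of $A_i$ is a delay of order four followed by a race on $A_i$. Define
\[
\psi(x):=\int_0^\infty\exp\Bigl(-t-x\Bigl[\frac t2+\frac{1-e^{-2t}}4\Bigr]\Bigr)\,dt .
\]
This is a computable, strictly decreasing bijection from $(0,\infty)$ to $(0,1)$, so its inverse is computable.

\begin{lem}[Delays, washes, and samples]\label{lem:blocks}
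Below, $H$ denotes its value at the start of the block.
\begin{enumerate}[(a)]
\item The duration $T$ of a delay of order $c$ is independent of the input processes during and after the delay, and
\[
\E[T]=\sum_{i=0}^c r^i,\qquad \E[e^{-T}]\le\frac1{1+r^c}.
\]
\item After a wash, the expected value of $H$ is at most $H/(1+r^4)+|a|$. The probability that a molecule of $N'$ or of a work register remains is at most $Hr^{-4}$.
\item A sample of $A_i$ misses with a probability that differs from $\psi(a_i)$ by at most $(H+|a|)r^{-4}$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The delay does not involve the inputs. Call a pause together with the following races an attempt. Attempts are independent, succeed with probability $r^{-c}$, and have mean duration $1+\sum_{i=1}^c r^{-i}$. Wald's identity gives the mean. If $J$ is the number of attempts, then $T$ is at least the sum of $J$ unit exponential variables independent of $J$. Hence $\E[e^{-T}]\le\E[2^{-J}]=1/(1+r^c)$.

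(b) The additional reactions do not affect the path of the leader. Given $T$, each molecule initially counted by $H$ is still counted at the end with probability $e^{-T}$. The expected number of new input molecules present at the end is $|a|(1-e^{-T})$.

(c) Couple $A_i$ with a stationary copy that has an independent $\operatorname{Poisson}(a_i)$ initial population and the same later births and lifetimes. The two agree from time $T$ onward unless an initial molecule of one of them survives until $T$. This has probability at most $(H+a_i)\E[e^{-T}]$. For the stationary copy $\tilde A$, the Laplace functional of a Poisson process gives
\[
-\log\E\Bigl[e^{-\int_0^t\tilde A(s)\,ds}\Bigr]
=a_i\frac{1-e^{-2t}}2+a_i\int_0^t\frac{1-e^{-2(t-s)}}2\,ds
=a_i\Bigl[\frac t2+\frac{1-e^{-2t}}4\Bigr].
\]
A race on $\tilde A$ that begins at the independent time $T$ therefore misses with probability $\psi(a_i)$.
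\end{proof}

\subsection{The base and the level}
\label{sec:base}

A \emph{base} consists of a finite nonempty set $B\subset\Z_{\ge0}^m$, nonzero vectors $p_1,\dots,p_s\in\Z_{\ge0}^m$ with $s\ge0$, and an integer $\kappa\ge1$. Its states are $v=(y,b)\in\Omega:=\Z_{\ge0}^s\times B$. The state $v$ is represented by $y_i$ molecules of a species $Y_i$ for each $i$, one molecule of a species $E_b$, and the output counts
\[
k(v):=b+\sum_i y_ip_i .
\]
A \emph{base update} chooses uniformly among the following $2s+|B|$ moves. Here $L_0$ is a distinguished leader species, and $p\cdot X$ is the complex with $p(j)$ molecules of $X_j$.
\begin{itemize}
\item \emph{Raise $y_i$.} Run up to $\kappa$ races on $Y_i$. If all of them miss, fire $L\to L_0+Y_i+p_i\cdot X$.
\item \emph{Lower $y_i$.} Run one race on $Y_i$. If it hits, fire $L+Y_i+p_i\cdot X\to L_0$.
\item \emph{Switch to $b'$.} Fire the one enabled reaction among $L+E_b+b\cdot X\to L_0+E_{b'}+b'\cdot X$, $b\in B$.
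\end{itemize}
An unsuccessful move ends with $L\to L_0$. Thus $v$ can change only in the last reaction of the update. A raise succeeds with probability $(y_i+1)^{-\kappa}$, and a lowering succeeds with probability $y_i/(y_i+1)$. The resulting kernel on $\Omega$ is irreducible and satisfies detailed balance with respect to the finite measure
\[
\nu(v):=\prod_{i=1}^s\frac{y_i+1}{(y_i!)^\kappa}.
\]
If $B=\{0\}$ and the $p_i$ are the standard basis vectors, we omit $E_0$ and the switch move, and identify $Y_i$ with $X_i$. In this case the update is bimolecular. All our other blocks are always bimolecular.

A \emph{level update} chooses between two moves with equal probability. The first runs up to ten trials. In each, the three passing reactions $L+N\to L'+N$, $L+N'\to L'+N'$, and $L\to L'$ compete with a failing reaction $L\to L''$. If all ten trials pass, a reaction $L\to L'+N$ raises the level. In the second move, the reactions $L+N\to L'$, $L+N'\to L'$, and $L\to L'$ compete. So, given the move, the level rises with probability $((n+1)/(n+2))^{10}$ or falls with probability $n/(n+1)$, respectively. This kernel is irreducible and aperiodic, and it satisfies detailed balance with respect to $(n+1)^{-9}$.

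\subsection{Register machines}

A \emph{machine} is a finite program built from the following instructions: increment a work register; decrement a work register or $N$, branching according to whether it was zero; toss a coin and branch; accept; reject. There is a fair coin, one coin for each species $Y_i$ and $E_b$, and one for each input. In the \emph{ideal run} at $(n,v,a)$, the register $N$ initially holds $n$, the work registers are empty, and tosses are independent. The coin of $Y_i$ or $E_b$ misses with probability $1/(1+\text{its count in }v)$, and the coin of $A_i$ misses with probability $\psi(a_i)$.

From now on, $u_e$ is a function on $\Omega\times\R_{>0}^d$. The next lemma spreads it over the levels, so slowly that each level needs only a linear number of instructions.

\begin{lem}[Programming a series]\label{lem:program}
From $e$ one can compute a machine $M_e$, a computable sequence of functions $\varphi_j:\Omega\times\R_{>0}^d\to[0,1]$ with $\sum_{j\ge1}\varphi_j=u_e$, and a computable strictly increasing sequence of integers $n_j\ge2^j$, with the following properties. Every ideal run of $M_e$ at $(n,v,a)$ stops within $3(n+1)$ instructions. It rejects unless $n=n_j$ for some $j$. If $n=n_j$, its acceptance probability is within $2^{-j}$ of $\varphi_j(v,a)$.
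\end{lem}

\begin{proof}
See Appendix~\ref{app:program}. The machine runs a deterministic scheduler for $n$ steps and performs a finite statistical test if the scheduler has just issued one.
\end{proof}

We implement the instructions by reactions as follows. An increment is $L\to L'+R_i$. A decrement of $R_i$ is a delay of order four with an additional exit $L+R_i\to L'$ from each of its leader species. Completion of the delay selects the zero branch. A decrement of $N$ is the same with the exits $L+N\to L'+N'$, so the level is conserved. By Lemma~\ref{lem:blocks}(a), a nonzero register is declared zero with probability at most $r^{-4}$. A toss is a uniform choice, a race on $Y_i$ or $E_b$, or a sample of $A_i$. Acceptance and rejection are pauses leading to two exits.

Finally, every instruction is preceded by a \emph{timeout check} of up to three races on the level. Three misses cause immediate rejection. This bounds the length of a run even after an error has corrupted the registers.

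\subsection{The architecture}

The module $\mathcal N_e$ repeats the following \emph{round}, whose first leader species is $L_0$.
\begin{enumerate}
\item Wash.
\item Run $M_e$.
\item If the run accepts, perform a delay of order nine.
\item Wash.
\item Update the level.
\item Update the base.
\end{enumerate}
The initial state $x_0$ consists of one molecule of $L_0$ and the molecules representing a fixed base state $v_0$. The exponents are chosen so that level $n$ occurs in a fraction of order $r^{-9}$ of the rounds, step~3 takes time about $r^9$, and everything else takes time $O(r^7)$. Thus each level can make a contribution of order one to the mean holding time, while the overheads of all levels are summable.

\section{Analysis of the general holding-time controller}
\label{sec:analysis}

The state at the start of a round is $\xi=(n,v,h)$, where $h$ lists the counts of $N'$, the work registers, and the inputs. These states form a discrete-time Markov chain, the \emph{round chain}, which starts at $o:=(0,v_0,0)$. Let $\ell_a(\xi)$ be the expected duration of a round started at $\xi$. Put $\varphi_{[n]}:=\varphi_j$ and $\delta_n:=2^{-j}$ if $n=n_j$, and put $\varphi_{[n]}:=0$ and $\delta_n:=0$ for all other $n$.

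Throughout this section, $C$ denotes constants that may depend on the base but not on $e$, $a$, or the state.

\subsection{A single round}

\begin{lem}[Estimates for one round]\label{lem:round}
Let a round start at $\xi=(n,v,h)$, and let the next round start at $(n',v',h')$.
\begin{enumerate}[(a)]
\item The pair $(n',v')$ is drawn from an irreducible kernel $K((n,v),\cdot)$ that does not depend on $h$, $a$, or $e$. Its stationary distribution is $\lambda(n,v)\propto(n+1)^{-9}\nu(v)$.
\item The round almost surely contains finitely many reactions. At every moment during it, the conditional expected time until its end is at most $Cr^9$.
\item For each possible value of $(n',v')$, we have $\P(h'=0\mid n',v')>0$ and
\[
\E\bigl[\,|h'|\bigm| n',v'\bigr]\le|h|/2+C(1+|a|).
\]
\item The expected duration satisfies
\[
\bigl|r^{-9}\ell_a(\xi)-\varphi_{[n]}(v,a)\bigr|\le C(1+|a|+|h|)r^{-2}+C\delta_n.
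\]
\end{enumerate}
\end{lem}

\begin{proof}
(a) Steps 1--4 change neither $n$ nor $v$. The two updates are independent, their kernels are irreducible, and the level kernel is aperiodic. Their product $K$ is therefore irreducible.

(b) Whatever the machine does, the number of timeout checks is dominated by a geometric variable with mean $r^3$. An instruction and its check take expected time at most $Cr^4$. The washes take expected time at most $Cr^4$, and the updates at most $C$. Thus
\begin{equation}\label{eq:length}
0\le\ell_a(\xi)-\P(\text{accept})\sum_{i=0}^9r^i\le Cr^7 .
\end{equation}
The same bounds apply to the rest of a round that is already in progress. The leader changes type finitely often, a wash removes or converts finitely many molecules, and the inputs are non-explosive. This proves (b).

(c) Over a time interval whose length is independent of the inputs, the expected total input count increases by at most $|a|$, however long the interval is. The same bound holds for a race on an input, since the race lasts at most a unit exponential time. An instruction and its check consist of a bounded number of intervals of these two kinds, and add at most one molecule to $N'$ or a work register. Consequently,
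\begin{equation}\label{eq:growth}
\text{each instruction raises $H$ by at most $C(1+|a|)$ in conditional expectation.}
\end{equation}
At the end of step~3, we therefore have $\E[H]\le|h|+C(1+|a|)r^3$. By Lemma~\ref{lem:blocks}(b), step~4 reduces this bound to $|h|/2+C(1+|a|)$.

The outcome and duration of steps 5 and 6 are independent of the inputs and of steps 1--4. These steps create no molecules of $N'$ or of the work registers. Conditional on their outcome, they thus add at most $|a|$ to the expectation of $H$. With positive probability, $H$ is zero at the end of step~4 and no input is born in the remainder of the round.

(d) After step~1, the registers agree with the initial configuration of the ideal run, except with probability at most $|h|r^{-4}$. Couple the actual and ideal runs one instruction at a time. Let $H_i$ be the value of $H$ at the start of the $i$th timeout check, with $H_i=0$ if that check is not reached. Given agreement so far, the $i$th instruction deviates with conditional probability at most
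\[
r^{-3}+r^{-4}+\bigl(H_i+C|a|\bigr)r^{-4}.
\]
The three terms account for a timeout, a false zero test, and an inaccurate sample. By~\eqref{eq:growth}, $\E[H_i]\le|h|+C(1+|a|)i$. The ideal run has at most $3r$ instructions. Summing over them shows that the two acceptance probabilities differ by at most $C(1+|a|+|h|)r^{-2}$.

Now divide~\eqref{eq:length} by $r^9$, and note that $1\le r^{-9}\sum_{i=0}^9r^i\le1+9/r$. The ideal acceptance probability is zero unless $n=n_j$. In that case it is within $2^{-j}$ of $\varphi_j(v,a)$, and $1/r\le2^{-j}$. This proves (d).
\end{proof}

\subsection{Stationarity of the round chain}

The round chain is stable for every program and every input, even when the mean duration of a round is infinite in stationarity.

\begin{lem}[Stationary distribution of the round chain]\label{lem:stationary}
For every $e$ and $a$, the state $o$ is accessible from every state of the round chain and is positive recurrent. The unique stationary distribution $\Pi_a$ has $(n,v)$-marginal $\lambda$, and
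\begin{equation}\label{eq:moment}
\E_{\Pi_a}\bigl[\,|h|\bigm|n,v\bigr]\le C(1+|a|)\qquad\text{for all }(n,v).
\end{equation}
\end{lem}

\begin{proof}
Accessibility follows from Lemma~\ref{lem:round}(a) and (c). Write $\eta=(n,v)$, and let $c_a$ be the additive constant in Lemma~\ref{lem:round}(c). Start the chain with $\eta_0\sim\lambda$ and $h_0=0$, so that $\eta_i\sim\lambda$ for all $i$. Suppose that $\E[|h_i|;\eta_i=\eta]\le2c_a\lambda(\eta)$ for all $\eta$. Then
\[
\E\bigl[|h_{i+1}|;\eta_{i+1}=\eta'\bigr]
\le\sum_\eta K(\eta,\eta')\Bigl(\tfrac12\E\bigl[|h_i|;\eta_i=\eta\bigr]+c_a\lambda(\eta)\Bigr)
\le2c_a\lambda(\eta').
\]
By induction the bound holds for all $i$, and the laws of $(\eta_i,h_i)$ are tight. A limit point of their Ces\`aro averages is stationary and has marginal $\lambda$. It satisfies~\eqref{eq:moment} by Fatou's lemma. Since $o$ is accessible from every state, there is only one closed communicating class. This class contains $o$ and carries every stationary distribution, which gives positive recurrence and uniqueness.
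\end{proof}

\begin{lem}[Computability of the stationary round]\label{lem:computable}
The quantities $\Pi_a(\xi)$ and $\ell_a(\xi)$ are computable functions of $(e,\xi,a)$.
\end{lem}

\begin{proof}
See Appendix~\ref{app:computable}. Recurrence makes the ratios $\Pi_a(\xi)/\Pi_a(o)$ computable, and~\eqref{eq:moment} controls the normalizing constant.
\end{proof}

\subsection{Exact cancellation of the errors}

\begin{thm}[Exact reweighting of the base]\label{thm:reweight}
Fix $d$ and a base.
\begin{enumerate}[(a)]
\item Let $w:\Omega\times\R_{>0}^d\to[1,\infty]$ be lower semicomputable. There is an index $e$ with the following property. For every $a$ with $\sum_v\nu(v)w(v,a)<\infty$, the module $\mathcal N_e$ is ergodic at $a$, and
\begin{equation}\label{eq:reweight}
\pi_a(\text{the base state is }v)=\frac{\nu(v)w(v,a)}{\sum_{v'}\nu(v')w(v',a)}.
\end{equation}
\item There is one module, with all rate constants equal to one except for a single constant $\theta$, that has the following property. Let $D\subseteq\R_{>0}^d$, and let $w:\Omega\times D\to[1,\infty)$ be lower semicontinuous in $a$, with $\sum_v\nu(v)w(v,a)<\infty$ on $D$. Then for some $\theta\in[1,2]$ the module is ergodic and satisfies~\eqref{eq:reweight} at every $a\in D$.
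\end{enumerate}
Both modules are bimolecular if the base update is bimolecular.
\end{thm}

\begin{proof}
(a) For an arbitrary index $e$, define
\[
\tau_e(n,v,a):=\E_{\Pi_a}[\ell_a(\xi)\mid n,v],\qquad
\Delta_e(v,a):=\sum_{n\ge0}\Bigl((n+1)^{-9}\tau_e(n,v,a)-\varphi_{[n]}(v,a)\Bigr).
\]
The function $\tau_e$ is computable, uniformly in $e$. Indeed, it is the average of a computable function bounded by $Cr^9$ with respect to a computable probability distribution. By Lemma~\ref{lem:round}(d) and~\eqref{eq:moment}, the $n$th term of $\Delta_e$ has absolute value at most $C(1+|a|)(r^{-2}+\delta_n)$. The tails of this bound tend to zero at a computable rate, because the sequence $(n_j)$ is computable and increasing. Hence $\Delta_e$ is computable, uniformly in $e$, and there is an integer $C_0\ge1$, \emph{independent of $e$}, such that
\begin{equation}\label{eq:error}
|\Delta_e(v,a)|\le C_0(1+|a|),\qquad
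\sum_{n\ge0}(n+1)^{-9}\tau_e(n,v,a)=u_e(v,a)+\Delta_e(v,a).
\end{equation}

Since $w\ge1$, the function $C_0(1+|a|)w-\Delta_e$ is non-negative. It is lower semicomputable, uniformly in $e$. So there is a total computable map $\Psi$ with
\[
u_{\Psi(e)}=C_0(1+|a|)\,w-\Delta_e\qquad\text{for every }e.
\]
By~\eqref{eq:kleene}, we may choose $e$ with $u_e=u_{\Psi(e)}$. For this index, \eqref{eq:error} becomes
\begin{equation}\label{eq:exact}
\sum_{n\ge0}(n+1)^{-9}\tau_e(n,v,a)=C_0(1+|a|)\,w(v,a).
\end{equation}

The continuous-time chain is non-explosive, since every round contains finitely many reactions and includes a pause. It regenerates whenever a round starts at $o$. In one regeneration cycle, the expected number of rounds that start at $\xi$ is $\Pi_a(\xi)/\Pi_a(o)$. The base state is constant during each round. The expected time per cycle spent in base state $v$ is therefore
\[
\frac1{\Pi_a(o)}\sum_n\lambda(n,v)\tau_e(n,v,a).
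\]
By~\eqref{eq:exact}, this equals $\nu(v)w(v,a)$ times a finite positive factor that does not depend on $v$. If the sum over $v$ is finite, then the cycle has finite mean length, and $x_0$ is positive recurrent. The renewal--reward and ergodic theorems now give~\eqref{eq:reweight}.

(b) We read a list of tents from the digits of $\theta$, using the periodic function from Schoenberg's space-filling curve~\cite{Schoenberg} in a slightly modified form. Let $\chi$ be continuous and $1$-periodic, equal to zero on $[0,1/4]$, equal to one on $[1/2,3/4]$, and linear on the two remaining intervals. Apply part~(a), with $d+1$ inputs, to the lower semicomputable function
\[
w^*(v,a,\theta):=\max\Bigl\{1,\ \sup_{j\ge1}\chi(4^{j-1}\theta)\,t_j(v,a)\Bigr\}.
\]
We regard the last input system $\emptyset\xrightleftharpoons[1]{\theta}\Theta$ as part of the module. Given $w$, let $\epsilon_j=1$ if $t_j\le w$ on $\Omega\times D$, and let $\epsilon_j=0$ otherwise. Take $\theta=1+2\sum_j\epsilon_j4^{-j}$. The fractional part of $4^{j-1}\theta$ lies in $[\epsilon_j/2,\epsilon_j/2+1/6]$, so $\chi(4^{j-1}\theta)=\epsilon_j$. Hence $w^*(v,a,\theta)=w(v,a)$ for all $a\in D$.
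\end{proof}

\begin{rem}
The argument is not circular. Both the computability of $\Delta_e$ and the bound in~\eqref{eq:error} are established for all programs before the fixed point is chosen. In particular, $\Delta_e$ includes the errors that the machine makes while it is calculating its correction.
\end{rem}

\section{Stationary distributions of the output}
\label{sec:laws}

We now show that the construction reaches every family of distributions that any module can realize. Write $\langle p_1,\dots,p_s\rangle$ for the set of non-negative integer combinations of $p_1,\dots,p_s$.

\begin{thm}[Characterization of stationary marginals]\label{thm:laws}
A family $(\rho_a)_{a\in D}$ of distributions on $\Z_{\ge0}^m$ is realized by a module if and only if the following two conditions hold.
\begin{enumerate}[(i)]
\item All $\rho_a$ have the same support $S$, and $S=B+\langle p_1,\dots,p_s\rangle$ for a finite set $B\subset\Z_{\ge0}^m$ and nonzero vectors $p_i\in\Z_{\ge0}^m$.
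\item There are an integer $c\ge0$ and a function $W:S\times D\to(0,\infty)$, lower semicontinuous in $a$ and summable in $k$, such that
\[
\rho_a(k)=\frac{W(k,a)}{\sum_{k'\in S}W(k',a)}\quad\text{and}\quad W(k,a)\ge(|k|!)^{-c}\qquad\text{for all }k\in S,\ a\in D.
\]
\end{enumerate}
The family is realized by a rational module if and only if, in addition, $W$ can be taken lower semicomputable. In that case all rate constants can be one. In general, it suffices to use a module that depends only on $d$, $S$, and $c$, apart from one rate constant. If $S=\Z_{\ge0}^m$, these modules can be taken bimolecular.
\end{thm}

The first part of the proof below uses the additive structure of communicating classes. This structure is known in the theory of commutative monoids and Petri nets~\cite{ES,Leroux}, and we include the short argument.

\begin{proof}
\noindent\textbf{Necessity.}
The case of an absorbing initial state is trivial, so we exclude it. Write $x\sim x'$ if each of the two states is reachable from the other. Then $\Gamma$ is the equivalence class of $x_0$. A sequence of reactions remains enabled when molecules are added, so $x\sim x'$ implies $x+z\sim x'+z$ for all $z\ge0$. Let
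\[
Z:=\{z\ge0:x_0+z\in\Gamma\}.
\]
For $x\in\Gamma$ and $z\ge0$, we have $x+z\sim x_0+z$. Thus $x+z\in\Gamma$ if and only if $z\in Z$. It follows that $Z$ is closed under addition, and that $z'-z\in Z$ whenever $z\le z'$ both belong to $Z$.

By Dickson's lemma, $\Gamma$ has finitely many minimal elements $x^j$, and $Z\setminus\{0\}$ has finitely many minimal elements $z^i$. The latter generate $Z$. Hence $\Gamma$ is the union of the sets $x^j+Z$. Projecting onto the outputs and discarding the generators that project to zero gives (i).

Each $k\in S$ is the output of a state $x=x^j+\sum_i y_iz^i$ with $\sum_i y_i\le|k|$. Fix paths from $x_0$ to each $x^j$ and to each $x_0+z^i$. Concatenating translates of these paths and erasing loops gives a simple path from $x_0$ to $x$ of length at most $C(1+|k|)$. Here $C$ depends only on the module. All states on the path have size at most $C(1+|k|)$.

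Let $G(k,a)$ be the expected time spent with output $k$ before the first return to $x_0$. For $a\in D$, the distribution $\rho_a$ is proportional to $G(\cdot,a)$. We can write $G(k,a)$ as a sum over the finite paths that start at $x_0$, do not return to it, and end in a state with output $k$. Each term is the product of the jump probabilities along the path, divided by the total intensity at its endpoint. These terms are positive rational functions of $a$. Thus $G$ is lower semicontinuous, and it is lower semicomputable if the module is rational.

On our simple path, every nonzero intensity is at least $C^{-1}\min\{1,a_1,\dots,a_d\}$, and the total intensity is at most $C(1+|a|)(2+|k|)^C$. This one path therefore gives
\[
G(k,a)\ge\Bigl(\epsilon(a)\,(2+|k|)^{-C}\Bigr)^{C(1+|k|)}
\]
for an integer $C$ and a computable function $\epsilon$ with values in $(0,1]$. The inequality $x^j\le e^xj!$ implies
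\[
\epsilon^{Cj}\ge\frac{\exp(-\epsilon^{-C})}{j!},\qquad(2+j)^{1+j}\le e^{2+2e}(j!)^2 .
\]
So $G(k,a)\ge\epsilon'(a)(|k|!)^{-c}$ for an integer $c$ and a positive computable function $\epsilon'$. Take $W=G/\epsilon'$.

\medskip
\noindent\textbf{Sufficiency.}
Let $\beta\ge1$ be an integer bounding $|b|$ for $b\in B$ and all $|p_i|$. Use the base given by $B$, the $p_i$, and $\kappa=\beta c+1$. If $S=\Z_{\ge0}^m$, use $B=\{0\}$ and the standard basis. Let $\sigma(k)$ be the number of base states with output $k$. Then
\[
1\le\sigma(k)\le|B|(1+|k|)^s\quad(k\in S),\qquad|k(v)|\le\beta(1+|y|).
\]
The multinomial theorem gives
\[
\bigl(\beta(1+|y|)\bigr)!\le\bigl(\beta(s+1)\bigr)^{\beta(1+|y|)}\prod_i(y_i!)^\beta .
\]
Consequently, for a constant $C$ and some integer $C_1$,
\[
(|k(v)|!)^c\,\sigma(k(v))\,\nu(v)\le\frac{C^{1+|y|}}{\prod_i y_i!}\le C_1\qquad\text{for all }v=(y,b).
\]
Define
\[
w(v,a):=\max\Bigl\{1,\ \frac{C_1W(k(v),a)}{\sigma(k(v))\,\nu(v)}\Bigr\}.
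\]
For $a\in D$, the second entry is at least one. Hence the sum of $\nu(v)w(v,a)$ over the states with $k(v)=k$ is $C_1W(k,a)$. Apply Theorem~\ref{thm:reweight}(a) if $W$ is lower semicomputable, and Theorem~\ref{thm:reweight}(b) in general.
\end{proof}

Without inputs, the semicontinuity condition is empty.

\begin{cor}[Exactly realizable distributions]\label{cor:laws}
A distribution $\rho$ on $\Z_{\ge0}^m$ is a marginal of the stationary distribution of a finite mass-action network on a positive recurrent class if and only if its support has the form $B+\langle p_1,\dots,p_s\rangle$ with $B$ finite, and
\[
\rho(k)\ge\epsilon\,(|k|!)^{-c}
\]
on the support for some $\epsilon>0$ and $c<\infty$.
\end{cor}

Thus a distribution with full support on $\Z_{\ge0}$ is realizable exactly when $-\log\rho(k)=O(k\log k)$ as $k\to\infty$. Its probabilities may otherwise be arbitrarily irregular. On the other hand, no number of hidden species produces the discrete Gaussian $\rho(k)\propto e^{-k^2}$.

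\section{Stationary means and readout performance}
\label{sec:means}

\subsection{Mean-level correctness}

\begin{thm}[Characterization of mean-level computation]\label{thm:means}
Let $D\subseteq\R_{>0}^d$, and let $f:D\to[0,\infty)$ be not identically zero.
\begin{enumerate}[(a)]
\item A module computes $f$ if and only if $f$ is positive and belongs to $\DSC(D)$.
\item A rational module computes $f$ if and only if $f$ is positive and is effectively in $\DSC(D)$.
\end{enumerate}
\end{thm}

\begin{proof}
Suppose that a module computes $f$, and take $S$ and $W$ from Theorem~\ref{thm:laws}. Since $S\ne\{0\}$, the function $f$ is positive everywhere. Also $f=g/h$, where $g=\sum_kkW(k,\cdot)$ and $h=\sum_kW(k,\cdot)$ are lower semicontinuous and finite on $D$. Moreover, $h\ge\epsilon$ for a rational $\epsilon>0$. Choose continuous functions $0\le g_i\uparrow g$ and $\epsilon\le h_i\uparrow h$. Then
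\[
\Bigl|\frac{g_{i+1}}{h_{i+1}}-\frac{g_i}{h_i}\Bigr|\le\frac{g_{i+1}-g_i}{\epsilon}+\frac{g\,(h_{i+1}-h_i)}{\epsilon^2},
\]
so $f_i=g_i/h_i$ satisfies~\eqref{eq:variation}. For a rational module, these sequences can be taken computable. The converse statements are contained in the next theorem.
\end{proof}

\begin{thm}[A universal network with small output variance]\label{thm:universal}
For each $d$ there is one bimolecular module, with all rate constants equal to one except for a constant $\theta$, that has the following properties. Let $f$ be a positive function on a set $D\subseteq\R_{>0}^d$, and let $0<\varepsilon<1$. In each case below, there is a value of $\theta$ for which the module computes $f$ and the stated conclusion holds under $\pi_a$ for all $a\in D$.
\begin{enumerate}[(a)]
\item If $f$ is lower semicontinuous, then $X$ is exactly $\operatorname{Poisson}(f(a))$.
\item If $f$ is continuous, then the variance of $X$ exceeds by at most $\varepsilon$ the least variance of an integer-valued random variable with mean $f(a)$. In particular, it is at most $1/4+\varepsilon$.
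\item If $f\in\DSC(D)$, then $X$ has finite moments of all orders and $\var_{\pi_a}(X)\le(1+\varepsilon)f(a)$.
\end{enumerate}
If $f$ is lower semicomputable, computable, or effectively in $\DSC(D)$, respectively, then the same conclusion holds for a bimolecular module that depends on $f$ and $\varepsilon$ and has all rate constants equal to one.
\end{thm}

\begin{proof}
We may assume that $\varepsilon$ is rational. In all three cases we apply Theorem~\ref{thm:laws} with $S=\Z_{\ge0}$ and $c=2$, so the same module is used throughout. Write $P_x(k)=e^{-x}x^k/k!$. Since $e^{1/x}\ge x^{-k}/k!$,
\begin{equation}\label{eq:poisson}
e^{x+1/x}P_x(k)=e^{1/x}\frac{x^k}{k!}\ge(k!)^{-2}\qquad(x>0).
\end{equation}

(a) Choose continuous functions $0\le f_i\uparrow f$, and put $g=\sum_{i\ge1}2^{-i}\min\{1,f_i\}$. Then $g$ is continuous and $0<g\le f$ on $D$. Take $W(k,a)=e^{1/g(a)}f(a)^k/k!$. This is lower semicontinuous and proportional to $P_{f(a)}(k)$. It satisfies the required lower bound by~\eqref{eq:poisson}. In the effective case, $g$ is computable and $e^{1/g}=\sup_ie^{1/(g+1/i)}$ is lower semicomputable.

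(b) The distribution $T_x(k)=\max\{0,1-|k-x|\}$ has mean $x$ and is concentrated on the one or two integers adjacent to $x$. It has the least variance among integer-valued distributions with that mean, and this variance is at most $1/4$. With $\alpha=\varepsilon/(1+f)$, put
\[
\rho_a=(1-\alpha)T_f+\alpha P_f,\qquad W=\alpha^{-1}e^{f+1/f}\rho_a .
\]
The mean is $f$, and the variance exceeds that of $T_f$ by at most $\alpha f\le\varepsilon$. The function $W$ is continuous on $D$, and it is lower semicomputable if $f$ is computable. Its lower bound follows from~\eqref{eq:poisson}.

(c) See Appendix~\ref{app:mixture}. We build a mixture of Poisson distributions whose mean follows the sequence in~\eqref{eq:variation}.
\end{proof}

\begin{cor}[Signed values]\label{cor:signed}
A function $f:D\to\R$ equals $\E_{\pi_a}[X_1]-\E_{\pi_a}[X_2]$ for some module that is ergodic on $D$ and has finite output means if and only if $f\in\DSC(D)$. The module can be taken bimolecular, with $X_1$ and $X_2$ independent and Poisson under $\pi_a$. A rational module exists if and only if $f$ is effectively in $\DSC(D)$.
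\end{cor}

\begin{proof}
Necessity follows by applying Theorem~\ref{thm:means} to each output. Conversely, write $f=g-h$ with $g,h\ge1$ lower semicontinuous, or lower semicomputable in the effective case. Apply Theorem~\ref{thm:laws} to $W(k,a)=g(a)^{k_1}h(a)^{k_2}/(k_1!\,k_2!)$, which is at least $1/|k|!$.
\end{proof}

For example, each of the functions
\[
\frac{a_1}{a_2},\qquad\sqrt{a_1},\qquad e^{a_1},\qquad\max\{a_1,a_2\},\qquad1+\one_{\{a_1>a_2\}},\qquad a_1a_2\cdots a_d
\]
is computed by a bimolecular module with unit rate constants and an exactly Poisson output. The same is true of $a_1-a_2$ on $\{a_1>a_2\}$ and of $\log a_1$ on $\{a_1>1\}$. For $d=0$, the stationary means of rational networks are exactly the non-negative weakly computable reals of~\cite{AWZ}. These include uncomputable numbers such as Chaitin's halting probability.

The results also determine the limiting cost of reading the output from independent copies. If $J$ copies are observed at time $t$, the mean-squared error of their average converges to $\var_{\pi_a}(X)/J$ as $t\to\infty$. For continuous $f$, this limit can be made equal to $f(a)/J$, or at most $(1/4+\varepsilon)/J$. Thus the exponential amplification of stationary noise found in~\cite[Section~6.3]{AM} is not forced by the operation of multiplication.

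\subsection{Convergence of the mean}

The output means of our modules converge to their stationary values, but we have given no rate. The following theorem applies to every module and shows that exponential convergence is possible only for a much smaller class of functions. It is a version, for the present model, of the classical link between geometric ergodicity and analyticity~\cite{MM}. We write $\E_a$ for expectation with input $a$ and initial state $x_0$.

\begin{thm}[Exponential convergence forces analyticity]\label{thm:speed}
Let a module compute $f$ on an open set $U\subseteq\R_{>0}^d$. Suppose that for each $a\in U$ there is a constant $\Lambda<\infty$ such that
\begin{equation}\label{eq:fast}
\E_a[X(t)^2]\le\Lambda\quad\text{and}\quad\bigl|\E_a[X(t)]-f(a)\bigr|\le\Lambda e^{-t/\Lambda}\qquad\text{for all }t\ge0.
\end{equation}
Then $f$ is real-analytic on a dense open subset of $U$. If $\Lambda$ can be chosen independently of $a$, then $f$ is real-analytic on all of $U$.
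\end{thm}

\begin{proof}
See Appendix~\ref{app:speed}. A likelihood ratio extends the finite-time means to entire functions of $a$, and the two-constants theorem extends their convergence to complex inputs.
\end{proof}

In particular, $\max\{a_1,a_2\}$ can be computed exactly, but no module computing it satisfies~\eqref{eq:fast} uniformly near a point of the diagonal. A positive, continuous, nowhere analytic function can also be computed exactly, but~\eqref{eq:fast} must then fail on a dense set of inputs.

\section{Discussion}
\label{sec:discussion}

We have identified the functions and the distributions that ergodic mass-action networks can produce exactly from birth--death inputs. The restrictions turn out to be few. Semicontinuity comes from the expansion of stationary weights over finite paths. The conditions on supports and tails come from the fact that adding molecules never disables a reaction. Everything consistent with these restrictions can be realized, even though the networks cannot perform a single zero test with certainty.

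The construction establishes possibility rather than a practical design. The universal network stores infinitely many digits in $\theta$, although this is unnecessary for computable functions. The hidden level has a heavy tail, so our modules are not admissible in the sense of~\cite{AM}, which requires finite moments for all species. We have not bounded the time needed to approach stationarity or the error of a time average along one trajectory. The modules are also designed for the inputs~\eqref{eq:inputs}. A composite expression is computed by applying our theorems to the whole expression, rather than by connecting modules for its parts.

Several questions remain. Theorem~\ref{thm:speed} leaves open which analytic functions can be computed by admissible modules with exponential convergence, and division and square roots are natural first cases. It would also be interesting to remove the need for exactly one initial leader molecule, as is possible for approximate realization~\cite{COAW}. Finally, a transient initial state can lead to a mixture of many recurrent classes, and Theorem~\ref{thm:laws} does not characterize the limit distributions that arise in this way.

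\appendix

\section{Proof of Lemma~\ref{lem:program}}
\label{app:program}

\begin{proof}
\noindent\textbf{The series.}
Let $u^{(i)}$ be the maximum of zero and the tents enumerated into $I_e$ during the first $i$ steps, with $u^{(0)}=0$. Divide each difference $u^{(i+1)}-u^{(i)}$ into a positive finite number of equal parts, each bounded by one. List all these parts as $\varphi_1,\varphi_2,\dots$. Their sum is $u_e$. Each $\varphi_j$ vanishes outside a finite set of base states and a compact set of inputs, and both sets can be computed.

\medskip
\noindent\textbf{The tests.}
Let $q(v,a)$ be the vector of miss probabilities of all coins except the fair one. We can compute a continuous function $\Phi_j$ from the closed unit cube to $[0,1]$ such that
\[
\varphi_j(v,a)=\Phi_j(q(v,a)).
\]
To do so, use $\psi^{-1}$ in each input coordinate, and extend by zero to the endpoints. In each remaining coordinate, interpolate linearly between the points $1,1/2,1/3,\dots$, using the value zero for count vectors that do not represent a base state. The function vanishes near zero in those coordinates, because $\varphi_j$ involves only finitely many base states.

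The function $\Phi_j$ has a computable modulus of continuity. By Chebyshev's inequality, we can compute a sample size such that the vector $\hat q$ of empirical miss frequencies satisfies
\[
\bigl|\E[\Phi_j(\hat q)]-\Phi_j(q)\bigr|\le2^{-j-1}\qquad\text{for every }q.
\]
Test $j$ draws this sample. It then uses a fixed finite number of fair tosses to accept with a dyadic probability within $2^{-j-1}$ of $\Phi_j(\hat q)$. Its acceptance probability is within $2^{-j}$ of $\varphi_j(v,a)$ for all $(v,a)$.

Register machines compute all computable functions~\cite{Minsky}, so one program $P$, using only work registers, performs test $j$ when given $j$. There are finitely many toss outcomes for each $j$. By running through them, we can compute a bound $b_j$ on the number of instructions that $P$ executes.

\medskip
\noindent\textbf{The scheduler.}
Let $Q$ be a deterministic program, on separate work registers, that does the following for $j=1,2,\dots$. It computes $b_j$, places $j$ in the input register of $P$, executes at least $b_j+2^j$ idle instructions, and then passes through a marked instruction. The marked instruction is used at no other time. Let $n_j$ be the number of instructions that $Q$ has executed when it arrives at the mark for the $j$th time. The sequence $(n_j)$ is computable and strictly increasing, and $n_j\ge b_j+2^j$.

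The machine $M_e$ attempts to decrement $N$ before each instruction of $Q$. If the decrement succeeds, it executes that instruction. If $N$ is zero, it runs $P$ when the pending instruction is the marked one, and rejects otherwise. It therefore performs test $j$ exactly when $n=n_j$. It executes at most $2n+1+b_j\le3(n+1)$ instructions in that case, and at most $2n+2$ otherwise. All steps of the construction are effective in $e$.
\end{proof}

\section{Proof of Lemma~\ref{lem:computable}}
\label{app:computable}

\begin{proof}
All statements below are uniform in $e$. The probability of any given finite sequence of reactions is computable from the starting state and $a$. So an event that is a union of an effectively listed family of mutually exclusive finite reaction sequences has a lower semicomputable probability.

\medskip
\noindent\textbf{The stationary distribution.}
Let $\gamma_a(\xi)=\Pi_a(\xi)/\Pi_a(o)$. This is the expected number of visits to $\xi$ in one excursion of the round chain from $o$. It is a sum of probabilities of the kind just described, and is therefore lower semicomputable. We have $\gamma_a(o)=1$. Let $T_\xi$ be the first positive time at which the round chain visits $\xi$. For $\xi\ne o$, recurrence of $o$ and the strong Markov property give
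\[
\gamma_a(\xi)=\frac{1-\P_o(T_o<T_\xi)}{\P_\xi(T_o<T_\xi)}.
\]
The denominator is positive because $o$ is accessible from $\xi$. The formula also holds when $\xi$ is not reachable from $o$, since both sides then vanish. Both probabilities on the right are lower semicomputable, so $\gamma_a(\xi)$ can also be approximated effectively from above. Hence it is computable.

The distribution $\lambda$ is computable. Given $0<\epsilon<1$ and an upper bound on $|a|$, we can therefore use~\eqref{eq:moment} and Markov's inequality to compute a finite set $F$ with $\Pi_a(F)\ge1-\epsilon$. Then
\[
\sum_{\xi\in F}\gamma_a(\xi)\le\frac1{\Pi_a(o)}\le\frac1{1-\epsilon}\sum_{\xi\in F}\gamma_a(\xi).
\]
It follows that $\Pi_a(o)$, and hence $\Pi_a(\xi)$, is computable.

\medskip
\noindent\textbf{The duration.}
The expected time until the $i$th reaction or the end of the round, whichever comes first, is a finite sum of computable terms. By Lemma~\ref{lem:round}(b), it differs from $\ell_a(\xi)$ by at most
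\[
Cr^9\,\P_\xi(\text{the round contains more than $i$ reactions}).
\]
This bound is computable and tends to zero as $i\to\infty$. We can thus search for an $i$ that gives any requested accuracy.
\end{proof}

\section{Proof of Theorem~\ref{thm:universal}(c)}
\label{app:mixture}

\begin{proof}
Take $(f_i)_{i\ge0}$ as in~\eqref{eq:variation}. Replacing $f_i$ by $\max\{f_i,2^{-i}\}$ preserves~\eqref{eq:variation} and makes every $f_i$ positive. Define the continuous functions
\[
d_i=f_{i+1}-f_i,\qquad
g_i=\min\{\varepsilon,f_{i+1}/2\},\qquad
\eta_i=2^{-i}+\frac{|d_i|}{g_i}+\frac{d_i^2}{g_i^2},\qquad
x_i=f_{i+1}+\frac{d_i}{\eta_i}.
\]
Since $|x_i-f_{i+1}|\le g_i$, we have $x_i\ge g_i>0$, and so $g_i^2\le\varepsilon x_i$. The definition of $\eta_i$ also gives $\eta_i^2\ge(1+\eta_i)d_i^2/g_i^2$.

Let $\mu_0$ be the unit point mass at $f_0$. Obtain $\mu_{i+1}$ from $\mu_i$ by adding an atom at $x_i$ whose mass is $\eta_i$ times the total mass of $\mu_i$. We claim that the normalized measure $\mu_i$ has mean $f_i$ and variance $V_i\le\varepsilon f_i$. This is clear for $i=0$. If it holds for $i$, then the next mean is $(f_i+\eta_ix_i)/(1+\eta_i)=f_{i+1}$. Since $x_i-f_i=d_i(1+\eta_i)/\eta_i$,
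\[
V_{i+1}=\frac{V_i}{1+\eta_i}+\frac{d_i^2}{\eta_i}
\le\frac{V_i+\eta_ig_i^2}{1+\eta_i}
\le\varepsilon\,\frac{f_i+\eta_ix_i}{1+\eta_i}=\varepsilon f_{i+1}.
\]

Fix $a\in D$. Since $f_i(a)\to f(a)>0$, the numbers $g_i(a)$ are bounded away from zero. Hence $\sum_i\eta_i(a)<\infty$, and the points $x_i(a)$ are bounded. The measures $\mu_i$ therefore increase to a finite measure $\mu$ with bounded support. After normalization, it has mean $f(a)$ and variance at most $\varepsilon f(a)$.

Now set
\[
W(k,a):=e^{f_0+1/f_0}\int P_x(k)\,\mu(dx).
\]
This is a series of non-negative continuous functions of $a$, so it is lower semicontinuous. It is lower semicomputable if $(f_i)$ is computable. The atom at $f_0$ and~\eqref{eq:poisson} give $W(k,a)\ge(k!)^{-2}$. Theorem~\ref{thm:laws} thus realizes the corresponding mixture of Poisson distributions. This mixture has finite moments of all orders, mean $f(a)$, and variance at most $f(a)+\varepsilon f(a)$.
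\end{proof}

\section{Proof of Theorem~\ref{thm:speed}}
\label{app:speed}

\begin{proof}
Fix $a\in U$, and let $J_i(t)$ be the number of births of $A_i$ by time $t$. These are independent Poisson processes with rates $a_i$, and no other intensity depends on $a$. For $z\in U$, the law of the path up to time $t$ with input $z$ therefore has density
\[
\mathcal L_t(z)=\prod_i(z_i/a_i)^{J_i(t)}e^{-(z_i-a_i)t}
\]
with respect to its law with input $a$. For complex $z$, a direct calculation gives
\[
\E_a\bigl[|\mathcal L_t(z)|^2\bigr]=\exp\Bigl(t\sum_i\frac{|z_i-a_i|^2}{a_i}\Bigr).
\]
By Cauchy--Schwarz, $F_t(z):=\E_a[X(t)\mathcal L_t(z)]$ is an entire function, and
\begin{equation}\label{eq:entire}
|F_t(z)|\le\sqrt\Lambda\exp\Bigl(t\sum_i\frac{|z_i-a_i|^2}{2a_i}\Bigr).
\end{equation}
For $z\in U$, it equals $\E_z[X(t)]$.

\medskip
\noindent\textbf{A uniform constant.}
Suppose that $\Lambda\ge1$ works throughout $U$. Let $\|\cdot\|$ be the Euclidean norm, let $\alpha=\min_ia_i$, and choose $\delta>0$ so that the closed real ball of radius $\delta$ about $a$ lies in $U$. Put $G_j=F_{j+1}-F_j$. On the real ball, $|G_j|\le2\Lambda e^{-j/\Lambda}$. On the complex ball of the same radius, \eqref{eq:entire} gives $|G_j|\le2\Lambda e^{(j+1)\delta^2/(2\alpha)}$.

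We use the following case of the two-constants theorem~\cite{Ransford}. There is an absolute constant $\omega\in(0,1)$ with this property: if a function is holomorphic near the closed upper half of the unit disc, is bounded there by $M_2$, and is bounded on the diameter by $M_1\le M_2$, then it is bounded by $M_1^\omega M_2^{1-\omega}$ on the segment from $0$ to $\mathrm i/2$.

Let $z=x+\mathrm iy$, with $\|x-a\|\le\delta/2$ and $0<\|y\|\le\delta/4$. Apply this statement to $\zeta\mapsto G_j\bigl(x+\zeta\delta y/(2\|y\|)\bigr)$ at $\zeta=2\mathrm i\|y\|/\delta$. We obtain
\[
|G_j(z)|\le2\Lambda\exp\Bigl(-\frac{\omega j}{\Lambda}+\frac{(j+1)\delta^2}{2\alpha}\Bigr),
\]
and the bound also holds when $y=0$. It is summable in $j$ if $\delta$ is small. So $F_j$ converges uniformly on a complex neighborhood of $a$. The limit is holomorphic and agrees with $f$ at real points.

\medskip
\noindent\textbf{The general case.}
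We have shown that $z\mapsto\E_z[X(t)]$ is continuous on $U$. By Fatou's lemma, $z\mapsto\E_z[X(t)^2]=\E_a[X(t)^2\mathcal L_t(z)]$ is lower semicontinuous. For each positive integer $l$, the set
\[
U_l=\bigl\{z\in U:\ \E_z[X(t)^2]\le l\text{ and }|\E_z[X(t)]-\E_z[X(t')]|\le le^{-t/l}\text{ for all }t'\ge t\ge0\bigr\}
\]
is therefore relatively closed. These sets cover $U$ by~\eqref{eq:fast}. By the Baire category theorem, the union of their interiors is dense in $U$. Letting $t'\to\infty$ shows that~\eqref{eq:fast} holds with $\Lambda=l$ on $U_l$, so $f$ is analytic on each interior.
\end{proof}

\end{document}
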